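\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\U}{\mathfrak{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}
\title[The motivic integral of a K3 surface]{The motivic integral of a maximally degenerate K3 surface}
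\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the motivic integral of a maximally degenerate K3 surface over a complete discretely valued field with perfect residue field, after any sufficiently large finite base change. It is a quadratic polynomial in the class of the affine line, and its coefficients depend only on the monodromy pairing. This proves a conjecture of Stewart and Vologodsky, in equal and in mixed characteristic and for every residue characteristic, including $2$ and $3$.

Over a local field, we obtain an exact formula for the volume of the set of rational points.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field. We write $R$ for its valuation ring, and we assume that the residue field $k$ is perfect. To a smooth and proper $K$-variety $X$ with trivial canonical bundle, the theory of Loeser and Sebag \cite{LS} attaches a motivic integral $\int_X$. It is the class of the special fiber of a weak N\'eron model of $X$, in which each component is weighted by a power of $\LL=[\mathbb{A}^1_k]$ recording the order of a volume form. When $k$ is finite, it specializes to the volume of $X(K)$, up to normalization.

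Modulo $\LL-1$ the weights disappear and one is left with the motivic Serre invariant. In tame situations, the Euler characteristic of this invariant is a trace of monodromy \cite{NS,Ni}. Stewart and Vologodsky \cite{SV} found that, for K3 surfaces, monodromy can determine the entire integral. Call a K3 surface $X$ \emph{maximally degenerate} if the logarithm $N$ of the monodromy on its second $\ell$-adic cohomology satisfies $N^2\neq 0$. They measured the size of $N^2$ by a positive rational number $r(X,K)$, which we recall in Section \ref{sec-integral}, and they conjectured formula \eqref{eq-main} below. Our aim is to prove it.

\begin{theorem}[Stewart--Vologodsky conjecture]\label{main}
Let $X$ be a maximally degenerate K3 surface over $K$, and put $r=r(X,K)$. There exists a finite extension $K'$ of $K$ such that, for every finite extension $L$ of $K'$,
\begin{equation}\label{eq-main}
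\int_{X_L}=\Big(\frac{e^2r}{2}+2\Big)+\big(20-e^2r\big)\,\LL+\Big(\frac{e^2r}{2}+2\Big)\,\LL^2,
\end{equation}
where $e$ is the ramification index of $L$ over $K$.

More precisely, $X_L$ has a weak N\'eron model on which a suitable volume form has neither zeros nor poles, and whose special fiber has this class in the unlocalized Grothendieck ring of varieties over the residue field of $L$.
\end{theorem}

In \cite{SV}, the formula was established when $k$ has characteristic zero, and for Kummer surfaces when $k$ has characteristic different from $2$. The proof in characteristic zero is a computation on the models of Kulikov and Persson--Pinkham \cite{Ku,PP}, whose construction starts from semi-stable reduction. In residue characteristic $p>0$, the potential existence of such models is Assumption $(\star)$ of Liedtke and Matsumoto \cite{LM}. By work of Maulik \cite{Mau} and Matsumoto \cite{Mat}, it holds if $X$ has an ample line bundle $H$ with $p>H^2+4$. Takamatsu and Yoshikawa \cite{TY} extended the semi-stable minimal model program to all $p$, but their application to K3 surfaces still assumes potential semi-stable reduction. We make no assumption of this kind, and none on $p$ or on the degree.

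There are three steps in the proof:
\begin{enumerate}
\item producing triple points on a minimal model whose special fiber may be non-reduced,
\item controlling this model under wildly ramified base change,
\item building a weak N\'eron model and computing its class.
\end{enumerate}

In Section \ref{sec-corners} we prove an elementary lemma on cycles of curves in log Calabi--Yau surfaces, which is used in each of the three steps.

In Section \ref{sec-triple} we turn a cohomology class on the Berkovich space of $X$ into a set of triple points on a regular model (Proposition \ref{exist}). We show that the minimal model program never touches these points (Lemma \ref{persist}). The dual complex of the minimal model is then a closed surface, and the three multiplicities at each triple point have greatest common divisor one (Proposition \ref{structure}). The idea of following the dual complex through the minimal model program is due to de Fernex, Koll\'ar and Xu \cite{dFKX}, and it was applied to Calabi--Yau degenerations in residue characteristic zero by Nicaise and Xu \cite{NX}. We use intersection theory on surfaces in place of their connectedness theorems.

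Section \ref{sec-wild} deals with wild ramification. The multiplicities of the minimal model can be divisible by $p$. After a base change which removes them, the normalization is explicit only near the triple points, and it is not clear that it is Cohen--Macaulay elsewhere. We compare its special fiber with the surface obtained by gluing the normalized components. The coherent Euler characteristic of the first is $2$. That of the second is the Euler characteristic of the dual complex, which is at most $2$. This forces the two to coincide (Theorem \ref{basechange}).

In Section \ref{sec-compute} we remove the remaining singularities, using Artin's simultaneous resolution as in \cite{Mau,Mat}. The final computation follows the one made over $\mathbb{C}((t))$ in \cite{SV}. The volume formula over local fields is Corollary \ref{volume}.

\subsection*{Notation}
We fix a uniformizer $\pi$ of $R$, an algebraic closure $K^a$ of $K$ with residue field $k^a$, and a prime $\ell$ invertible in $k$. If $L$ is a finite extension of $K$, then $R_L$ and $k_L$ are its valuation ring and residue field. We write $\breve K$ for the completion of the maximal unramified extension of $K$. The Grothendieck ring of $k$-varieties is denoted by $K_0(Var_k)$, and the $\ell$-adic Euler characteristic by $\chi_{top}$.

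Throughout, $X$ is a K3 surface over $K$ and $\omega$ is a non-zero $2$-form on $X$. A \emph{model} of $X$ is a normal, flat, projective $R$-scheme $\X$ with generic fiber $X$. We write its special fiber as $\X_s=\sum_i N_iD_i$, and we put $D=\sum_i D_i$. The relative canonical divisor is denoted by $K_{\X}$. An \emph{snc-model} is a regular model on which $D$ has strict normal crossings.

\section{Motivic integrals and monodromy}\label{sec-integral}
\subsection{The motivic integral}
A \emph{weak N\'eron model} of $X$ is a smooth separated formal $R$-scheme $\U$, topologically of finite type, whose generic fiber is an open subspace of the rigid analytification of $X$ containing all points with values in finite unramified extensions of $K$. The formal completion of a weak N\'eron model in the sense of schemes is an example \cite[\S4]{Ni}.

\begin{definition}[Motivic integral]
Let $\U$ be a weak N\'eron model of $X$, let $U_i$ be the connected components of its special fiber $\U_s$, and let $m_i$ be the order of $\omega$ along $U_i$. With $m=\min_i m_i$, we put
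$$\int_X=\sum_i[U_i]\,\LL^{m-m_i}\ \in K_0(Var_k)[\LL^{-1}].$$
\end{definition}

By \cite{LS}, this does not depend on $\U$ or $\omega$. In mixed characteristic, the independence is often formulated after identifying the classes of universally homeomorphic varieties. This makes no difference to us, since we will compute $[\U_s]$ in $K_0(Var_k)$ for a specific $\U$.

\subsection{The monodromy pairing}
Put $H=H^2(X_{K^a},\Q_\ell)$, with its cup product $\langle\cdot,\cdot\rangle:H\times H\to\Q_\ell(-2)$. An open subgroup of the inertia group acts on $H$ by $\sigma\mapsto\exp(t_\ell(\sigma)N)$, where $t_\ell$ is the $\ell$-adic tame character and $N:H\to H(-1)$ is nilpotent.

Let $\Gamma(X)$ be the second integral cohomology group of the topological space underlying the Berkovich analytification of $X$ over the completion of $K^a$. The natural map $\Gamma(X)\otimes\Q_\ell\to H$ is injective, and its image is that of $N^2:H(2)\to H$ \cite[\S3]{SV}. Hence $X$ is maximally degenerate if and only if $\Gamma(X)\otimes\Q\neq0$. We will use the hypothesis in this form.

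If $X$ is maximally degenerate, then $\Gamma(X)$ has rank one; this will also follow from Proposition \ref{count} and the construction in Section \ref{sec-proof}. Let $\gamma\in H$ be the image of a generator of $\Gamma(X)$ modulo torsion.

\begin{definition}[Monodromy invariant]
We denote by $r(X,K)$ the positive rational number such that
$$N^2(u)=\pm\, r(X,K)\,\langle u,\gamma\rangle\,\gamma\qquad\text{for all }u\in H.$$
\end{definition}

This is the invariant $r_2(X,K)$ of \cite{SV}, the discriminant of the dual of the monodromy pairing. Under a finite extension $L/K$ of ramification index $e$, the operator $N$ is multiplied by $e$, so that
\begin{equation}\label{eq-scale}
r(X_L,L)=e^2\,r(X,K).
\end{equation}

\section{Surfaces with corners}\label{sec-corners}
In Sections \ref{sec-corners}, \ref{sec-triple} and \ref{sec-wild}, we assume that $k$ is algebraically closed.

Let $S$ be a normal projective surface over $k$, and let $B$ be an effective $\Q$-divisor such that $K_S+B$ is $\Q$-Cartier. We denote by $\mu:\widetilde S\to S$ the minimal resolution, and we define $\widetilde B$ by
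$$K_{\widetilde S}+\widetilde B=\mu^*(K_S+B),\qquad \mu_*\widetilde B=B.$$
Since $K_{\widetilde S}$ is $\mu$-nef, the negativity lemma shows that $\widetilde B$ is effective.

\begin{definition}[Corner]
A closed point $x$ of $S$ is a corner of $(S,B)$ if, \'etale locally at $x$, the pair $(S,B)$ is a toric surface with its full toric boundary at a torus fixed point, and the two branches of $B$ at $x$ lie on different irreducible components of $B$.
\end{definition}

Over a singular corner, the fiber of $\mu$ is a chain of smooth rational curves joining the two branches. Each of these curves has coefficient one in $\widetilde B$.

\begin{lemma}\label{cycle}
Assume that $K_S+B$ is numerically trivial. Let $P$ be a non-empty set of corners such that every component of $B$ which meets $P$ contains at least two points of $P$. Then:
\begin{enumerate}
\item $\widetilde S$ is rational, $\widetilde B$ is a reduced nodal cycle of smooth rational curves, and $K_{\widetilde S}+\widetilde B\sim0$;
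\item $B$ is a reduced cycle of smooth rational curves, whose intersection points are exactly the points of $P$;
\item $S$ is smooth along $B\setminus P$, and $S\setminus B$ has at most rational double points.
\end{enumerate}
In particular, $\chi(\cO_S)=1$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the sum of the exceptional curves over $P$ and of the strict transforms of the components of $B$ which meet $P$. Then $\widetilde B=\Theta+B'$, where $B'$ is effective and has no component in common with $\Theta$. Every component $C$ of $\Theta$ meets $\Theta-C$ in at least two points, and
$$0=(K_{\widetilde S}+\widetilde B)\cdot C=2p_a(C)-2+(\Theta-C)\cdot C+B'\cdot C.$$
Hence $C\cong\PP^1$ and $(\Theta-C)\cdot C=2$. So any connected component $\Theta_0$ of $\Theta$ is a nodal cycle of smooth rational curves.

Since $-K_{\widetilde S}$ is numerically equivalent to a non-zero effective divisor, $\widetilde S$ has Kodaira dimension $-\infty$. If it were irrational, it would map onto a curve of positive genus, with trees of rational curves as fibers. The cycle $\Theta_0$ would lie in a fiber, which is impossible. So $\widetilde S$ is rational, and
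$$h^0(K_{\widetilde S}+\Theta_0)=h^2(\cO_{\widetilde S}(-\Theta_0))=h^1(\cO_{\Theta_0})=1.$$
Let $G$ be an effective divisor linearly equivalent to $K_{\widetilde S}+\Theta_0$. The sum of the effective divisors $G$ and $\widetilde B-\Theta_0$ is numerically trivial, so both are zero. This proves (1).

Let $E$ be a $\mu$-exceptional curve which does not lie over $P$. The numbers $K_{\widetilde S}\cdot E$ and $\Theta\cdot E$ are non-negative and their sum is zero. Hence $E$ is a $(-2)$-curve disjoint from $\Theta$. This gives (2) and (3). All singularities of $S$ are rational, so $\chi(\cO_S)=\chi(\cO_{\widetilde S})=1$.
\end{proof}

\section{Triple points on minimal models}\label{sec-triple}
\subsection{Regular models and skeleta}
Every model $\X$ is dominated by an snc-model. Since we need projectivity without changing the generic fiber, we recall the argument (cf.\ \cite[\S2]{BMP}). By \cite[Thm.\,1.1]{CP19}, there is a proper morphism $\Y\to\X$, with $\Y$ regular, which is an isomorphism over $X$. By \cite[\S5.7]{RG}, it is dominated by the blow-up $\X_1$ of $\X$ in an ideal $I$ containing a power of $\pi$. We principalize $I\cO_{\Y}$ \cite[4.4]{CP08} and then resolve the reduced special fiber \cite{CJS}, by blowing up regular centers in the special fiber. The result is projective over $\Y$ and dominates $\X_1$. So it is projective over $\X_1$, and hence over $R$.

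Let $X^{an}$ be the Berkovich analytification of $X$. For an snc-model $\Y$, the monomial valuations along the strata of $D$ form the skeleton $\Sk(\Y)\subset X^{an}$. It is homeomorphic to the dual complex of $D$, and there is a continuous retraction $\rho_{\Y}:X^{an}\to\Sk(\Y)$ \cite[\S3.1]{MN}. These retractions identify $X^{an}$ with the inverse limit of the skeleta; see \cite[Appendix A]{KS} or \cite[\S3]{BFJ}, where the proof uses only that snc-models are cofinal. All of these spaces are compact, so
\begin{equation}\label{eq-limit}
H^2(|X^{an}|,\Q)=\varinjlim_{\Y}H^2(\Sk(\Y),\Q).
\end{equation}
Similarly, $\Gamma(X)\otimes\Q$ is the direct limit of the spaces $H^2(|X_L^{an}|,\Q)$ over the finite extensions $L$ of $K$.

\subsection{Balanced sets}
\begin{definition}[Triple points and balanced sets]
A triple point of a model $\X$ is a closed point $x$ at which $\X$ is regular and $D$ is a strict normal crossings divisor with three components. The double curves through $x$ are the three irreducible curves through $x$ along which two of these components meet.

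A non-empty set $\Sigma$ of triple points is balanced if every double curve through a point of $\Sigma$ contains a second point of $\Sigma$.
\end{definition}

On an snc-model $\Y$, the triple points correspond to the triangles of $\Sk(\Y)$. The triangles which occur in a non-zero simplicial $2$-cycle form a balanced set.

\begin{prop}\label{exist}
Assume that $X$ is maximally degenerate. After a finite extension of $K$, there exist an snc-model of $X$ and a balanced set on it which meets a component of multiplicity one.
\end{prop}
\begin{proof}
After a finite extension of $K$, we can find an snc-model $\Y$ and a class $\xi\in H^2(\Sk(\Y),\Q)$ with non-zero image in $\Gamma(X)\otimes\Q$. We may assume that $\xi$ is represented by a cochain supported on a single triangle $\tau$. Then $\xi$ restricts to zero on the complement of any interior point of $\tau$.

Let $w$ be a vertex of $\tau$. It is a discrete valuation on $K(X)$ whose residue field is finitely generated over $k$. By Epp's theorem \cite{Epp} (see also \cite[Tag 09F9]{St}), there is a finite extension $K'$ of $K$ such that every extension of $w$ to $K'(X)$ has the same value group as $K'$. Let $\pr:X_{K'}^{an}\to X^{an}$ be the projection.

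The class $\pr^*\rho_{\Y}^*\xi$ is non-zero. By \eqref{eq-limit}, it equals $\rho_{\Y'}^*\xi'$ for some snc-model $\Y'$ of $X_{K'}$ and some non-zero class $\xi'$ on $\Sk(\Y')$. Since $\rho_{\Y'}$ is a retraction, $\xi'$ is the restriction of $\pr^*\rho_{\Y}^*\xi$ to $\Sk(\Y')$. Choose a simplicial $2$-cycle on which $\xi'$ does not vanish. Let $\Sigma$ be the corresponding balanced set, and let $|\Sigma|$ be the union of its closed triangles. By our choice of $\xi$, the set $\rho_{\Y}(\pr|\Sigma|)$ contains the interior of $\tau$.

Let $y$ be a point of $\tau$ whose three coordinates are linearly independent over $\Q$. In a power series in the local equations of the three components, distinct monomials have distinct values at any point of $\rho_{\Y}^{-1}(y)$. Therefore $\rho_{\Y}^{-1}(y)=\{y\}$, and $y$ lies in $\pr|\Sigma|$. Such points are dense in $\tau$ and $|\Sigma|$ is compact, so $w=\pr(w')$ for some $w'\in|\Sigma|$.

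Normalize the valuation $w'$ so that its value group is $\Z$. A uniformizer of $K'$ then has value one. Choose a point of $\Sigma$ whose triangle contains $w'$. Let $N_1,N_2,N_3$ be the multiplicities of the components through this point, and let $a_1,a_2,a_3\in\Z_{\geq0}$ be the values of $w'$ on their local equations. Then $\sum N_ia_i=1$, so one of the $N_i$ equals one.
\end{proof}

\subsection{The minimal model program}
We use the following results. None of them requires a restriction on the residue characteristic.

\begin{theorem}[\cite{BMP}, \cite{TY}]\label{mmp}
Let $(\X,D)$ be a three-dimensional $\Q$-factorial dlt pair, flat and projective over $R$, with $D$ reduced. Assume that $K_{\X}+D$ is linearly equivalent to an effective divisor.
\begin{enumerate}
\item If $K_{\X}+D$ is not nef over $R$, there exists a $(K_{\X}+D)$-negative extremal ray.
\item If some component of $D$ is negative on this ray, then its contraction exists and is a projective birational morphism.
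\item If this contraction is small, and another component of $D$ is positive on the ray, then the flip exists.
\item Every sequence of such divisorial contractions and flips terminates.
\end{enumerate}
\end{theorem}

Statements (1), (2) and (4) are the cone theorem, the existence of pl-contractions and special termination \cite[\S9]{BMP}. Statement (3) is the existence of three-dimensional pl-flips with an ample divisor in the boundary; see \cite[Thm.\,1.3]{TY} and the discussion following it. This way of running the program in low characteristic is due to Hacon and Witaszek \cite{HW}.

Let $\X$ be a $\Q$-factorial model of $X$ such that $(\X,D)$ is dlt, for instance an snc-model. The divisor $\dv(\omega)+D$ represents $K_{\X}+D$. It is supported on $D$, and it is effective after rescaling $\omega$. So a $(K_{\X}+D)$-negative ray has non-zero intersection with some $D_i$. Since $\sum N_iD_i$ is principal, one component is negative on the ray and another is positive. Hence Theorem \ref{mmp} applies at each step, and no step changes the generic fiber. We end with a \emph{minimal model}, that is, a $\Q$-factorial model $\X$ such that $(\X,D)$ is dlt and $K_{\X}+D$ is nef.

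A nef divisor supported on a connected special fiber is a rational multiple of that fiber. On a minimal model, we therefore have
\begin{equation}\label{eq-trivial}
\dv(\omega)+D=c\,\X_s\qquad\text{for some }c\in\Q.
\end{equation}

For any $\Q$-factorial model, let $S_i$ be the normalization of $D_i$. Adjunction \cite[\S4.1]{Kol} gives
\begin{equation}\label{eq-adj}
(K_{\X}+D)|_{S_i}=K_{S_i}+B_i,\qquad B_i\geq (D-D_i)|_{S_i}\geq0.
\end{equation}
Near a triple point on $D_i$, the surface $S_i=D_i$ is smooth, and $B_i$ is the sum of the two double curves on $D_i$ through that point.

\begin{lemma}[Persistence]\label{persist}
Let $\Sigma$ be a balanced set on a $\Q$-factorial model $\X$. Let $g$ be a morphism from $\X$ to a projective $R$-scheme such that $-(K_{\X}+D)$ is $g$-ample. Then no curve contracted by $g$ meets $\Sigma$.
\end{lemma}
\begin{proof}
Suppose that a contracted curve $G$ passes through $x\in\Sigma$. It lies in a component $D_i$ through $x$. We work on the minimal resolution $(\widetilde S,\widetilde B)$ of $(S_i,B_i)$, and we identify curves through $x$ with their strict transforms.

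Let $C$ be one of the two double curves on $D_i$ through $x$. It has coefficient one in $\widetilde B$, and it meets $\widetilde B-C$ in at least two points because $\Sigma$ is balanced. Hence
$$(K_{\widetilde S}+\widetilde B)\cdot C=2p_a(C)-2+(\widetilde B-C)\cdot C\geq0,$$
so $C$ is not contracted.

It follows that $G$ is not a component of $\widetilde B$. As $G$ passes through the node $x$ of $\widetilde B$, we get $\widetilde B\cdot G\geq2$. It also follows that $g$ is non-constant on $\widetilde S$. So $G^2\leq0$ by the Hodge index theorem, and
$$K_{\widetilde S}\cdot G=2p_a(G)-2-G^2\geq-2.$$
We find that $(K_{\X}+D)\cdot G\geq0$, which is a contradiction.
\end{proof}

Thus each step of the minimal model program is an isomorphism in a neighborhood of $\Sigma$, and the image of $\Sigma$ is again balanced. With Proposition \ref{exist}, this gives the following result.

\begin{cor}\label{minimal}
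Assume that $X$ is maximally degenerate. After a finite extension of $K$, there exist a minimal model of $X$ and a balanced set on it which meets a component of multiplicity one.\qed
\end{cor}

\subsection{The dual complex}
\begin{prop}\label{structure}
Let $\Sigma$ be a balanced set on a minimal model $\X$.
\begin{enumerate}
\item Every component of $D$ meets $\Sigma$.
\item Let $\Delta$ be the cell complex with a vertex for each $D_i$, an edge for each double curve through a point of $\Sigma$, and a triangle for each point of $\Sigma$. Then $\Delta$ is a connected closed topological surface.
\item The greatest common divisor of the three multiplicities at a point of $\Sigma$ does not depend on the point.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $D_i$ meets $\Sigma$. By \eqref{eq-trivial}, Lemma \ref{cycle} applies to $(S_i,B_i)$ with $P=\Sigma\cap D_i$. So $B_i$ is a single cycle of double curves, whose nodes are the points of $P$, and $S_i$ is smooth along $B_i$.

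If another component $D_j$ meets $D_i$, then $D_j|_{S_i}$ is a non-zero effective divisor, because $D_j$ is $\Q$-Cartier. By \eqref{eq-adj} it is supported on $B_i$. Hence $D_j$ contains a double curve of this cycle, and it meets $\Sigma$. As $D$ is connected, we obtain (1) and the connectedness of $\Delta$. Every edge of $\Delta$ lies in exactly two triangles and the link of every vertex is a circle, which proves (2).

Let $C\subset D_1\cap D_2$ be a double curve, and let $D_3$ and $D_4$ be the third components at its two points of $\Sigma$; they may be equal. For $j\neq1$, the divisor $D_j|_{S_1}$ is the reduced sum of the components of $B_1$ which lie in $D_j$. Since $S_1$ is smooth along $B_1$, the number $D_2\cdot C$ is an integer, and $\sum_{j\neq1,2}N_j(D_j\cdot C)=N_3+N_4$. By symmetry, $D_1\cdot C$ is an integer too. The equality
$$0=\X_s\cdot C=N_1(D_1\cdot C)+N_2(D_2\cdot C)+N_3+N_4$$
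now shows that $\gcd(N_1,N_2,N_3)=\gcd(N_1,N_2,N_4)$. By (2), any two triangles are joined by a chain of adjacent ones, and (3) follows.
\end{proof}

\section{Wild base change}\label{sec-wild}
Let $\X$ and $\Sigma$ be as in Corollary \ref{minimal}. By Proposition \ref{structure}, the three multiplicities at each point of $\Sigma$ have greatest common divisor one. The number $c$ in \eqref{eq-trivial} is an integer, because one of the $N_i$ equals one. We rescale $\omega$ so that $c=1$.

Let $K_1$ be any finite extension of $K$ whose ramification index $d$ is divisible by all the $N_i$. Let $R_1$ be its valuation ring and $\pi_1$ a uniformizer. We denote by $\X'$ the normalization of $\X\times_RR_1$, and by $Y$ its special fiber.

\subsection{Near the triple points}
\begin{lemma}\label{toric}
Over each $x\in\Sigma$ lies a unique point $x'$ of $\X'$. A neighborhood of $x'$ is \'etale over the toric $R_1$-scheme defined by the cone over a lattice triangle. In this neighborhood $Y$ is reduced, with one component over each of the three components of $D$ through $x$, and $\omega$ has order zero along these components.
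\end{lemma}
\begin{proof}
Write $\pi=uz_1^{N_1}z_2^{N_2}z_3^{N_3}$, where $u$ is a unit and the $z_i$ are regular parameters at $x$. Choose integers $b_i$ with $\sum b_iN_i=1$. Replacing $z_i$ by $u^{b_i}z_i$, we may assume that $u=1$. A neighborhood of $x$ is then \'etale over
$$\Spec R[z_1,z_2,z_3]/(z_1^{N_1}z_2^{N_2}z_3^{N_3}-\pi).$$
The generic fiber of this scheme is a two-dimensional torus. Let $\eta$ be the standard invariant $2$-form on it. Its divisor near $x$ is $\X_s-D$, so $\omega/\eta$ is a unit at $x$ by \eqref{eq-trivial}.

After base change, the same substitution absorbs the unit $\pi/\pi_1^d$. Put
$$\delta=\tfrac1d(N_1,N_2,N_3),\qquad M=\Z^3+\Z\delta,\qquad Q=M\cap\RR^3_{\geq0}.$$
Since $(N_1,N_2,N_3)$ is primitive, the normalized base change of our chart is the toric scheme $\Spec R_1[Q]/(z^\delta-\pi_1)$. It has a single point over the origin.

The primitive vectors of the dual lattice $M^\vee$ on the three coordinate rays are $d/N_i$ times the standard basis vectors, and $\delta$ takes the value one on each of them. So they are the vertices of a lattice triangle, and the special fiber is the reduced toric boundary of $\Spec k[Q]$. The generic point of each of its components lies in a chart $\mathbb{G}^2_{m,R_1}$, on which $\eta$ is a generator.
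\end{proof}

\subsection{The whole special fiber}
\begin{theorem}\label{basechange}
The special fiber $Y$ is reduced, and $\dv(\omega)=0$ on $\X'$. The irreducible components of $Y$ are normal, and they meet along smooth rational curves, with dual complex $\Delta$. The complex $\Delta$ is a sphere. Each closed point $y$ of $Y$ is of one of the following types:
\begin{enumerate}
\item[(a)] a smooth point or a rational double point of $Y$;
\item[(b)] a point on two components, with $\widehat\cO_{Y,y}\cong k[[u,v,z]]/(uv)$;
\item[(c)] one of the points $x'$, for $x\in\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\X'\to\X$ is finite, each component of $Y$ maps onto some $D_i$. It therefore contains all the points $x'$ with $x\in\Sigma\cap D_i$, and there is at least one such point by Proposition \ref{structure}. Lemma \ref{toric} shows that there is exactly one component $Y_i$ over $D_i$, that it has multiplicity one, and that $\omega$ has order zero along it. As $\X'$ is normal, $Y$ has no embedded points, so it is reduced. In the same way, there is exactly one curve $C'$ over each double curve $C$, and it passes through the two points over $\Sigma\cap C$.

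Outside a finite set of closed points, $\X'$ is Cohen--Macaulay, so that $Y$ is Gorenstein with trivial dualizing sheaf there. Let $S'_i$ be the normalization of $Y_i$, and let $B'_i$ be the conductor divisor of $Y$ on $S'_i$. Then $B'_i$ is effective and $K_{S'_i}+B'_i\sim0$. By Lemma \ref{toric}, the points $x'$ on $Y_i$ are corners of $(S'_i,B'_i)$, and they satisfy the hypothesis of Lemma \ref{cycle}. Hence $\chi(\cO_{S'_i})=1$, and $B'_i$ is the cycle formed by the normalizations $\widetilde C\cong\PP^1$ of the curves $C'$ on $Y_i$.

We order the components and form the complex of coherent sheaves on $Y$
\begin{equation}\label{eq-complex}
0\longrightarrow\cA\longrightarrow\bigoplus_i\cO_{S'_i}\longrightarrow\bigoplus_C\cO_{\widetilde C}\longrightarrow\bigoplus_{x\in\Sigma}k(x')\longrightarrow0.
\end{equation}
Here we omit direct images under finite morphisms, the maps are alternating sums of restrictions, and $\cA$ is defined as the kernel.

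We claim that \eqref{eq-complex} is exact. Near a point $x'$, it is the pull-back of the usual resolution of the structure sheaf of a toric boundary by its strata, and in particular $\cA=\cO_Y$ there. Now let $y$ be any other closed point. A point of $\widetilde C$ over $y$ is not a corner. On each of the two surfaces $S'_i$ containing $\widetilde C$, it is a smooth point which lies on no other component of $B'_i$, by Lemma \ref{cycle}. So the completion at $y$ of the middle map is a direct sum of surjections of two kinds:
\begin{equation}\label{eq-local}
k[[u,z]]\oplus k[[v,z]]\to k[[z]],\qquad\text{and}\qquad\widehat\cO_{S'_i,s}\to0\quad(s\in S'_i\setminus B'_i).
\end{equation}
This proves the claim. Every summand in \eqref{eq-complex} has Euler characteristic one, so
$$\chi(\cA)=\chi(\Delta).$$

Since $Y$ is reduced, $\cO_Y$ is a subsheaf of $\cA$. The two sheaves agree at the generic points of the curves $C'$, because these lie in the toric charts. They also agree at all other points of codimension at most one, because these are outside the conductor. Hence $\cA/\cO_Y$ has finite length. By flatness, $\chi(\cO_Y)=\chi(\cO_X)=2$. We obtain
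$$2+\operatorname{length}(\cA/\cO_Y)=\chi(\Delta).$$
A connected closed surface has Euler characteristic at most $2$, with equality only for the sphere. So $\Delta$ is a sphere and $\cO_Y=\cA$.

In particular, the completed stalks of $\cA$ are local rings. Thus at a point $y$ which is not of type (c), exactly one summand \eqref{eq-local} occurs. It follows that $Y_i=S'_i$, and that $y$ is of type (a) or (b).
\end{proof}

\subsection{Along the double curves}
We call the union of the pairwise intersections of the components of a special fiber its \emph{double locus}. The total space $\X'$ need not be toroidal at every point of type (b), but a small modification repairs this. Log structures are always those defined by the special fiber.

\begin{lemma}\label{small}
There exists a proper morphism of schemes $\sZ\to\X'$, which is an isomorphism outside finitely many points of type \textup{(b)} and contracts no divisor, with the following properties. The scheme $\sZ$ is log smooth over $R_1$ along the double locus of $\sZ_s$. Away from this locus, $\sZ_s$ has at most rational double points. The dual complex of $\sZ_s$ is $\Delta$.
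\end{lemma}
\begin{proof}
Let $y$ be a point of type (b) on a curve $C'\subset Y_1\cap Y_2$. By the deformation theory of a node,
$$\widehat\cO_{\X',y}\cong R_1[[u,v,z]]/(uv-h(z)),$$
with $Y_1$ defined by $u=\pi_1=0$. The series $h$ is divisible by $\pi_1$ because $Y$ has two branches, and it is non-zero because $\X'$ is normal. Write $h=\pi_1^ag$, where $g$ has non-zero reduction $\overline g\in k[[z]]$.

The integer $a$ is the least positive integer such that $aY_1$ is Cartier at the generic point of $C'$, so it does not depend on $y$. The ideal of the Weil divisor $aY_1$ is $(u,\pi_1^a)$, and it is invertible if and only if $g$ is a unit. Hence $g$ is a unit for all but finitely many $y$. At such points $\X'$ is log smooth.

At each of the remaining points, we blow up the ideal of $aY_1$ in a small Zariski neighborhood. This is an isomorphism away from the point, so the modifications glue to a scheme $\sZ$. The fiber over $y$ is $\PP^1$, and it is covered by two charts. On the first, $\pi_1^a=us$ and $v=sg(z)$. There $\sZ$ has coordinates $u,s,z$ and equation $us=\pi_1^a$, so it is log smooth. On the second, $u=\pi_1^at$ and the equation is $tv=g(z)$. The only point of the fiber outside the first chart is $t=0$. At this point $\sZ_s$ has equation $tv=\overline g(z)$, so it is smooth or has a rational double point of type $A$.
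\end{proof}

\section{Computation of the integral}\label{sec-compute}
In this section, $k$ is again an arbitrary perfect field.

\subsection{Counting on a sphere}
The following proposition is classical over the complex numbers; see \cite{FS} and \cite{SV}. We include the proof in the form that we need.

\begin{prop}\label{count}
Let $\W$ be a proper, strictly semi-stable algebraic space over $R$, with generic fiber $X$ and trivial relative canonical sheaf, whose special fiber is a scheme. Assume that the dual complex of $\W_{k^a}$ is a sphere, with $F$ triangles. For a component $S$ of $\W_{k^a}$, let $S^o$ be the complement in $S$ of the double locus.
\begin{enumerate}
\item The number of components is $F/2+2$.
\item We have $[S^o]=(\LL-1)^2+\chi_{top}(S^o)\,\LL$ in $K_0(Var_{k^a})$.
\item We have $\sum_S\chi_{top}(S^o)=24$.
\item We have $\Gamma(X)\cong\Z$ and $r(X,K)=F$.
\end{enumerate}
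\end{prop}
\begin{proof}
Let $V$ and $E$ be the numbers of vertices and edges of the dual complex $\Delta_{\W}$. Then $3F=2E$ and $V-E+F=2$, which gives (1).

Let $\Theta=C_1+\dots+C_n$ be the double locus on $S$. Adjunction gives $K_S+\Theta\sim0$. By Lemma \ref{cycle}, $S$ is rational and $\Theta$ is a cycle of projective lines. Hence $[S]=\LL^2+(\chi_{top}(S)-2)\LL+1$ and $[\Theta]=n\LL$, and (2) follows.

Noether's formula and the equality $K_S^2=\sum_jC_j^2+2n$ yield
$$\chi_{top}(S^o)=12-\sum_{j=1}^n(C_j^2+3).$$
Each double curve contains two triple points and has intersection number zero with the special fiber. So its self-intersections on the two components which contain it add up to $-2$. Therefore
$$\sum_S\chi_{top}(S^o)=12V-4E=12(V-E+F)=24.$$

For (4), note that the completion of $\W$ is a strictly semi-stable formal scheme. By \cite{Ber}, we have $\Gamma(X)=H^2(\Delta_{\W},\Z)\cong\Z$. We now use the description of the monodromy pairing on a semi-stable model \cite[\S3]{SV}. It comes from the weight spectral sequence \cite{RZ}, which is available for algebraic spaces \cite[\S2]{Mat}. Up to sign and Tate twist, $N^2$ is the composition
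$$H\longrightarrow H_2(\Delta_{\W},\Q_\ell)\longrightarrow H^2(\Delta_{\W},\Q_\ell)\longrightarrow H.$$
The last map is the natural one, and the first is its transpose under Poincar\'e duality. The middle map identifies $2$-chains with $2$-cochains by means of the basis of oriented triangles. So the first map sends $u$ to $\pm\langle u,\gamma\rangle$ times the fundamental cycle, and the middle map sends the fundamental cycle to $F$ times a generator of $H^2(\Delta_{\W},\Z)$. Thus $N^2(u)=\pm F\langle u,\gamma\rangle\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}
\emph{Step 1: descent.} The surface $X_{\breve K}$ is maximally degenerate. By Corollary \ref{minimal}, it has a model $\X'$ as in Theorem \ref{basechange} over a finite extension of $\breve K$. This extension has the form $\breve K_1$, with $K_1$ finite over $K$.

We claim that $\X'$ descends to a finite unramified extension of $K_1$. Let $\mathcal{L}$ be a very ample line bundle on $\X'$. The Picard scheme of $X$ is \'etale, since $H^1(X,\cO_X)=0$. So after replacing $\mathcal{L}$ by a power and $K_1$ by a finite unramified extension, the generic fiber of $\mathcal{L}$ is defined over $K_1$. The maximal unramified extension of $K_1$ is dense in $\breve K_1$. Hence, after a further finite unramified extension, the lattice $H^0(\X',\mathcal{L})$ has a basis of sections defined over $K_1$. The closure of $X_{K_1}$ in the corresponding projective space is the required model. We can also rescale $\omega$ over $K_1$ so that its divisor on this model is zero.

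After one more finite unramified extension, we may assume that all components and double curves are geometrically irreducible, and that the points of type (c) and the points blown up in Lemma \ref{small} are rational. Then $\sZ$ is defined over the valuation ring of $K_1$.

\emph{Step 2: simultaneous resolution.} Let $\sZ^o$ be the complement in $\sZ$ of the double locus of $\sZ_s$. Its generic fiber is smooth, and its geometric special fiber has at most rational double points. By Artin's theorem \cite{Ar}, there exist a finite extension $K'$ of $K_1$ and a proper morphism of algebraic spaces
$$\W^o\to\sZ^o\times_{R_{K_1}}R_{K'},$$
with $\W^o$ smooth over $R_{K'}$, which induces the minimal resolution on each fiber. It is an isomorphism away from the rational double points.

\emph{Step 3: subdivision.} Let $L$ be any finite extension of $K'$. The local equations in Lemmas \ref{toric} and \ref{small} show that $\sZ\times_{R_{K_1}}R_L$ is still normal and log smooth along the double locus, with reduced special fiber. Its fan is the cone over the sphere $\Delta$, whose cells are lattice triangles; the base change dilates them by the ramification index of $L/K_1$. The form $\omega$ generates the sheaf of relative logarithmic $2$-forms on the log smooth locus, since it does so in codimension one.

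We triangulate each cell using all of its lattice points as vertices. In dimension two such a triangulation is unimodular, and the triangulations agree along the edges. The associated toroidal modification \cite{KKMS}, \cite[\S\S9--10]{Ka} is proper and log \'etale. It is an isomorphism away from the double locus, and it is strictly semi-stable over a neighborhood of this locus.

We glue this modification to the base change of $\W^o$. This yields a proper, strictly semi-stable algebraic space $\W$ over $R_L$, on which $\omega$ generates the relative canonical sheaf. Its special fiber is a scheme, and its dual complex is a subdivision of $\Delta$. So $\W$ satisfies the hypotheses of Proposition \ref{count}.

\emph{Step 4: the weak N\'eron model.} Since $\W$ is proper and regular, every unramified point of $X_L$ extends to a section through the smooth locus of $\W$. The formal completion $\U$ of the smooth locus is therefore a weak N\'eron model of $X_L$. The form $\omega$ has order zero along all of its components, so that $\int_{X_L}=[\U_s]$.

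The components $S^o$ of $\U_s$ are of two kinds. Those of the first kind come from the special fiber of $\W^o$ by base change to $k_L$. There are finitely many of them, and they do not otherwise depend on $L$. An identity in $K_0(Var_{k^a})$ already holds over a finite extension of $k$. So, enlarging $K'$ once by an unramified extension, we may assume that the identity of Proposition \ref{count}(2) holds for them in $K_0(Var_{k_L})$, for every $L$.

The components of the second kind are created by the subdivision. Each of them is a torsor under $\mathbb{G}_m^2$ over a rational point, or a torsor under $\mathbb{G}_m$ over a projective line with two rational points removed. Its class is $(\LL-1)^2$, so it satisfies the same identity in $K_0(Var_{k_L})$.

Let $F$ be the number of triangles of the dual complex of $\W$. Proposition \ref{count} gives
\begin{equation}\label{eq-class}
[\U_s]=\Big(\frac F2+2\Big)(\LL-1)^2+24\,\LL\qquad\text{in }K_0(Var_{k_L}).
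\end{equation}
It also gives $F=r(X_L,L)$, which equals $e^2r$ by \eqref{eq-scale}. Expanding \eqref{eq-class}, we obtain \eqref{eq-main}.\qed

\subsection{Volumes and Serre invariants}
\begin{cor}\label{volume}
We keep the notation of Theorem \ref{main}, and we let $L$ be a finite extension of $K'$.
\begin{enumerate}
\item The motivic Serre invariant of $X_L$ equals $24$ in $K_0(Var_{k_L})/(\LL-1)$.
\item Assume that $k_L$ is finite, with $q$ elements. Scale $\omega$ so that its minimal order on a weak N\'eron model of $X_L$ is zero, and give $R_L$ Haar measure one. Then
$$\int_{X(L)}|\omega|=\Big(\frac{e^2r}{2}+2\Big)\Big(1-\frac1q\Big)^2+\frac{24}{q}.$$
\end{enumerate}
\end{cor}
\begin{proof}
The motivic Serre invariant is the class of $\U_s$ modulo $\LL-1$, so (1) follows from \eqref{eq-class}. For (2), the set $X(L)=\U(R_L)$ is the disjoint union of the residue classes of the points of $\U_s(k_L)$. Each of these has volume $q^{-2}$, and \eqref{eq-class} gives their number.
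\end{proof}

\begin{remark}
On the level of Euler characteristics, statement (1) agrees with the trace formula of \cite{NS} and \cite[\S6]{Ni}, because inertia acts unipotently on the cohomology of $X_L$. We have made no attempt to find the smallest possible field $K'$.
\end{remark}

\end{document}
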